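# Generalized analytic torsion and the resolution of the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgos Gil, Freixas i Montplet and Liţcanu proved that the theories of generalized holomorphic analytic torsion classes, for projective morphisms of smooth complex varieties, are classified by the real additive genera. We give a short proof of their theorem, starting, as they do, from the singular Bott–Chern classes of vector bundles. The torsion of a projective space is written in closed form, as the fibre integral of the Bott–Chern class of Beilinson's resolution plus one correction term. Uniqueness, independence of the factorization and transitivity then follow from one commutation rule.

## 1. Introduction

The purpose of this note is to simplify the construction and classification of generalized analytic torsion classes. We begin by recalling the problem.

Let $f\colon X\to Y$ be a projective morphism of smooth complex varieties and $\mathcal F$ a bounded complex of coherent sheaves on $X$. Put hermitian structures on $\mathcal F$, on its derived direct image and on the relative tangent complex. The Grothendieck–Riemann–Roch formula usually fails for the resulting characteristic forms. An analytic torsion class measures this failure, by solving
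$$-2\partial\bar\partial\,T=\operatorname{ch}(\overline{f_*\mathcal F})-f_*[\operatorname{ch}(\overline{\mathcal F})\operatorname{Td}(\overline T_f)].$$
Solutions were constructed by Bismut, Gillet and Soulé for closed immersions [BGS2] and by Bismut and Köhler for Kähler fibrations [BK]. A *theory of generalized analytic torsion classes* chooses a solution in every case, compatibly with base change, sums, tensor products and composition (Definition 2.3).

For closed immersions and vector bundles, Burgos Gil and Liţcanu [BL] showed that there is one such choice $T_S$ for each real additive genus $S$, and no other. The main theorem of [BFL2] (Theorem 7.7 there, Theorem 6.1 here) says that each $T_S$ extends uniquely to all projective morphisms, and that every theory is obtained in this way. It is deduced in [BFL2, §8] that the Bismut–Köhler classes correspond to $S=-R/2$, where $R$ is the genus of Gillet and Soulé.

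Most of the original proof, which builds on Zha's thesis [Z], concerns the projection $\pi\colon\mathbb P^n\times Y\to Y$. A sheaf is twisted until it is regular and replaced by its canonical resolution. The torsions of all the $\mathcal O(k)$ are defined recursively from $n+1$ parameters. A comparison theorem for resolutions shows that the twist does not matter, and an induction passes to complexes. The parameters are then found from a linear system imposed by the diagonal of $\mathbb P^n$ [BFL2, §§4–6].

We replace these steps by the formula
$$T(\overline\pi,\overline{\mathcal F},\overline{\pi_*\mathcal F})=-\pi_*\Big[\big(\widetilde{\operatorname{ch}}(\text{Beilinson's resolution of }\overline{\mathcal F})+\theta\operatorname{ch}(\overline{\mathcal F})\big)\operatorname{Td}(\overline T_\pi)\Big].$$
The resolution [Be] exists for every complex, and its terms are $\Omega^k(k)\boxtimes\pi_*\mathcal F(-k)$. Since $\chi(\Omega^k(k))=0$ for $k>0$, only $\pi_*\mathcal F$ survives integration along the fibre, and this gives the differential equation. The closed class $\theta$ is the failure of transitivity of the first summand on the diagonal, so there is no system to solve. The rest of the proof is formal and needs no anomaly formulas.

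Several ideas come from earlier work. Deformation over $\mathbb P^1$ is the method of [BGS1]. The role of the diagonal goes back to Bost [Bo] and is central in [BFL2]; see also [R, §2.3]. The calculation in Lemma 5.1 appears, for closed immersions, in [BFL2, §6]. In oriented cohomology theories, direct images are glued from immersions and projections [P], and those for $\mathbb P^n$ can be obtained from the diagonal by duality [D], [N]. Sections 5 and 6 are a secondary version of this pattern. An algebraic counterpart of analytic torsion is constructed by factorization in [EF].

We use the same two foundations as [BFL2]: the language of hermitian structures of [BFL1], and the results of [BL]. What we need from them is stated in Sections 2 and 3. We keep the definitions and normalizations of [BFL2], but use none of its results.

## 2. Currents, hermitian structures and deformations

In this section we fix the notation and prove the deformation lemma used in all later comparisons.

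Varieties are smooth, algebraic and complex. A morphism to $Y$ is projective if it is a closed immersion into some $\mathbb P^n\times Y$ followed by the projection. Functors are derived. Constructions are understood to be invariant under isomorphisms of the data, and pull-backs along projections are often omitted from the notation.

Write $\widetilde{\mathcal D}(X)=\bigoplus_p\widetilde{\mathcal D}^{2p-1}_D(X,p)$. The $p$-th summand consists of the real currents of type $(p-1,p-1)$, twisted by $(2\pi i)^{p-1}$, modulo $\operatorname{Im}\partial+\operatorname{Im}\bar\partial$. The constant function $1$ in the first summand is denoted $\mathbf 1_1$. Characteristic forms and direct images carry the corresponding powers of $2\pi i$. We put $\mathrm d_{\mathcal D}=-2\partial\bar\partial$, and call $\eta$ *closed* if $\mathrm d_{\mathcal D}\eta=0$.

Let $\widetilde{\mathcal D}(X,\Sigma)$ be the analogous group for currents with wave front set in a closed conical set $\Sigma$. By the Poincaré lemma [BL, Thm. 4.5], it is the subgroup of $\widetilde{\mathcal D}(X)$ defined by $\operatorname{WF}(\mathrm d_{\mathcal D}\eta)\subset\Sigma$. In particular, closed classes are smooth.

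For $f\colon X\to Y$, let $N_f$ be the set of nonzero covectors $(f(x),v)$ with $v\circ df_x=0$. If $f$ is proper, direct images of smooth forms have wave front set in $N_f$. Classes in $\widetilde{\mathcal D}(Y,\Sigma)$ can be pulled back by $h$ when $N_h\cap\Sigma=\emptyset$ [H, §8.2]. The morphisms $f$ and $h$ are *transverse* if $N_f\cap N_h=\emptyset$. They are then Tor-independent and their fibre product is smooth.

We need two rules of calculus. If $\alpha$ is a smooth class, the Leibniz rule gives
$$\alpha\,\mathrm d_{\mathcal D}\eta=\eta\,\mathrm d_{\mathcal D}\alpha\quad\text{in }\widetilde{\mathcal D}(X).\tag{2.1}$$
If $f$ is proper, $b\colon B'\to B$ is a morphism, and $\eta\in\widetilde{\mathcal D}(X\times B,\Sigma)$ with $\Sigma\cap N_{1\times b}=\emptyset$, then
$$(1\times b)^*(f\times1)_*\eta=(f\times1)_*(1\times b)^*\eta.\tag{2.2}$$
This is clear for exterior products of smooth forms, and follows in general by continuity.

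A *model* of $\mathcal F\in\mathbf D^b(X)$ is a bounded complex of vector bundles with an isomorphism to $\mathcal F$ in $\mathbf D^b(X)$. A *hermitian structure* is an equivalence class of models with metrics on their terms. We use the following facts from [BFL1, §§2–5].

**(H1)** Hermitian structures exist. They pass to sums, shifts, tensor products and pull-backs, and have characteristic forms with the usual properties. Adding an orthogonally split acyclic complex, or the cone of an identity map, does not change a structure. Any two structures on an object differ by adding an acyclic complex of hermitian bundles (Thm. 3.13).

**(H2)** A distinguished triangle $\overline\tau\colon\overline{\mathcal F}'\to\overline{\mathcal F}\to\overline{\mathcal F}''\to$ has a smooth class $\widetilde{\operatorname{ch}}(\overline\tau)$ that commutes with pull-back. It vanishes if $\overline\tau$ comes from a termwise orthogonally split exact sequence of complexes (Thm. 4.18). We choose its sign so that $\mathrm d_{\mathcal D}\widetilde{\operatorname{ch}}(\overline\tau)=\operatorname{ch}\overline{\mathcal F}-\operatorname{ch}\overline{\mathcal F}'-\operatorname{ch}\overline{\mathcal F}''$.

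**(H3)** Two structures on one object have a smooth class $\widetilde{\operatorname{Td}}(\overline{\mathcal F},\overline{\mathcal F}')$ with differential $\operatorname{Td}\overline{\mathcal F}-\operatorname{Td}\overline{\mathcal F}'$. It commutes with pull-back and vanishes when the structures agree.

**(H4)** Let $\overline f$ denote a projective morphism with a hermitian structure $T_{\overline f}$ on its tangent complex. These form a category, in which $T_{\overline g\circ\overline f}$ is the hermitian cone of $f^*T_{\overline g}[-1]\to T_{\overline f}$. Given $\overline g$ and a structure $\overline h$ on $g\circ f$, there is a unique $\overline f$ with $\overline h=\overline g\circ\overline f$ (Thm. 3.13, Lem. 5.12).

By its description as a cone, composition commutes with transverse base change. Also $(\overline f\times1)\circ(1\times\overline g)=(1\times\overline g)\circ(\overline f\times1)$, since both sides carry the orthogonal sum structure. Putting $\overline f_\flat\eta=f_*(\eta\operatorname{Td}T_{\overline f})$, we have $(\overline g\circ\overline f)_\flat=\overline g_\flat\overline f_\flat$.

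A *relative metrized complex* is a triple $\overline\xi=(\overline f,\overline{\mathcal F},\overline{f_*\mathcal F})$, with three arbitrary hermitian structures.

**Definition 2.3** ([BFL2, Def. 7.1]). A *theory of generalized analytic torsion classes* attaches a class $T(\overline\xi)\in\widetilde{\mathcal D}(Y,N_f)$ to every relative metrized complex, subject to the following axioms.

- **(T1)** $\mathrm d_{\mathcal D}T(\overline\xi)=\operatorname{ch}(\overline{f_*\mathcal F})-\overline f_\flat\operatorname{ch}(\overline{\mathcal F})$.
- **(T2)** $T(h^*\overline\xi)=h^*T(\overline\xi)$ for $h\colon Y'\to Y$ transverse to $f$.
- **(T3)** $T(\overline\xi_1\oplus\overline\xi_2)=T(\overline\xi_1)+T(\overline\xi_2)$ for $\overline\xi_1,\overline\xi_2$ over the same $\overline f$.
- **(T4)** $T(\overline f,\overline{\mathcal F}\otimes f^*\overline{\mathcal G},\overline{f_*\mathcal F}\otimes\overline{\mathcal G})=T(\overline\xi)\operatorname{ch}(\overline{\mathcal G})$ for $\mathcal G\in\mathbf D^b(Y)$.
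- **(T5)** $T(\overline g\circ\overline f,\overline{\mathcal F},\overline{g_*f_*\mathcal F})=T(\overline g,\overline{f_*\mathcal F},\overline{g_*f_*\mathcal F})+\overline g_\flat T(\overline\xi)$.

The condition on wave front sets follows from (T1), so we never need to check it.

By a *family* we mean data on $X\times\mathbb P^1$. It *joins* its restrictions to $0$ and $\infty$.

**Lemma 2.4.**

1. *For $\mathcal F\in\mathbf D^b(X\times\mathbb P^1)$, any hermitian structures on $\mathcal F|_0$ and $\mathcal F|_\infty$ are joined by one on $\mathcal F$.*
2. *Every distinguished triangle is joined to the split triangle with the same outer terms.*
3. *Any two models of $\mathcal F\in\mathbf D^b(X)$ are connected by finitely many moves of two kinds: passing between the ends of a family of models of $\mathcal F$, and adding or removing a summand $[V\xrightarrow{1}V]$. Two resolutions of a sheaf are connected in this way through resolutions.*

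*Proof.* Let $\sigma$ be a section of $\mathcal O_{\mathbb P^1}(1)$ vanishing only at $\infty$. Recall that an acyclic complex $\overline A$ of hermitian bundles is joined to an orthogonally split one by an acyclic family $\operatorname{tr}(\overline A)$ lying in the same degrees ([BGS1], [BL, §2]).

(1) Start with any structure on $\mathcal F$. By (H1), adding a suitable $\operatorname{tr}(\overline A)$ corrects it at $0$ without changing it at $\infty$. Then exchange the two points.

(2) If $w\colon\mathcal F''\to\mathcal F'[1]$ is the connecting map, complete $\sigma w\colon\mathcal F''(-1)\to\mathcal F'[1]$ to a distinguished triangle.

(3) Two models, or two resolutions, receive quasi-isomorphisms from a third. The source and target of a quasi-isomorphism embed in its mapping cylinder as termwise direct summands. So it suffices to connect $E$ with a model whose terms are those of $E\oplus A$ and whose differential is $\left(\begin{smallmatrix}\delta_E&w\\0&\delta_A\end{smallmatrix}\right)$, with $A$ acyclic. Replacing $A$ by $A(-1)$ and $w$ by $\sigma w$ joins this model to the direct sum $E\oplus A$. The family $E\oplus\operatorname{tr}(A)$ joins the latter to the sum of $E$ and a split acyclic complex. ∎

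Consider a class $\eta\in\widetilde{\mathcal D}(Y)$ constructed from data on a fixed diagram of varieties. We call it *natural* if the construction also applies to families of data, yields there a class whose wave front covectors vanish on $T_{\mathbb P^1}$, and commutes with restriction to $0$ and $\infty$. In each use below, naturality follows from the functoriality of the ingredients and (2.2).

**Lemma 2.5.** *Let $\eta$ be natural.*

1. *If, for some family of data, $\mathrm d_{\mathcal D}\eta$ is pulled back from $Y$, then $\eta|_0=\eta|_\infty$. In particular, $\eta$ is independent of every metric or hermitian structure that does not occur in the formula for $\mathrm d_{\mathcal D}\eta$.*
2. *Suppose that the data are an object $\mathcal F\in\mathbf D^b(X)$ and some hermitian structures, and that $\eta$ is always closed and is additive for direct sums. Then $\eta$ is given by a homomorphism $K_0(X)\to\widetilde{\mathcal D}(Y)$.*

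*Proof.* (1) Subtracting the pull-back of $\eta|_0$, we may assume that $\eta$ is closed, hence smooth. Let $z$ be the coordinate of $\mathbb P^1$. By (2.1), $\eta\,\mathrm d_{\mathcal D}\log|z|=0$. Pushing this forward to $Y$ gives $\eta|_0=\eta|_\infty$, by the Poincaré–Lelong formula. For the second assertion, join two hermitian structures by Lemma 2.4(1), or two metrics by a partition of unity.

(2) By (1), $\eta$ depends only on $\mathcal F$. For a distinguished triangle, (1) and Lemma 2.4(2) give $\eta(\mathcal F)=\eta(\mathcal F'\oplus\mathcal F'')=\eta(\mathcal F')+\eta(\mathcal F'')$. ∎

Let $E$ be a bounded complex of vector bundles, indexed homologically, and $\Phi$ an exact functor between derived categories. The subcomplexes $E_{\le k}$ give a chain of distinguished triangles
$$\tau_k\colon\ \Phi E_{\le k-1}\to\Phi E_{\le k}\to\Phi E_k[k]\to$$
leading from $0$ to $\Phi E$. Suppose that $\Phi E$ and the $\Phi E_k$ carry hermitian structures. Give the initial $0$ the trivial structure, give the intermediate objects arbitrary ones, and put
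$$\widetilde{\operatorname{ch}}(\overline{\Phi E};\overline{\Phi E_\bullet})=\sum_k\widetilde{\operatorname{ch}}(\overline\tau_k).\tag{2.6}$$

**Lemma 2.7.** *The class (2.6) has differential $\operatorname{ch}(\overline{\Phi E})-\sum_k(-1)^k\operatorname{ch}(\overline{\Phi E_k})$ and is independent of the intermediate structures. It commutes with pull-backs and direct sums of chains. Tensoring the chain by $\overline{\mathcal G}$ multiplies it by $\operatorname{ch}(\overline{\mathcal G})$.*

*Proof.* The differential and the functoriality come from (H2), and the independence from Lemma 2.5(1). The rules for sums and tensor products can be checked triangle by triangle. In each case the difference of the two sides is closed and natural, and it vanishes for orthogonally split triangles. By Lemmas 2.4 and 2.5(1) it always vanishes. ∎

## 3. Analytic torsion for closed immersions

We now state the theorem of [BL] and pass from vector bundles to complexes.

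Let $i\colon X\to Y$ be a closed immersion with normal bundle $N$. A metric on $N$ defines a structure $\overline i_N$, with tangent complex $\overline N[-1]$. A *theory of singular Bott–Chern classes* $t$ is defined on the triples $(\overline i_N,\overline F,\overline R)$, where $\overline F$ is a hermitian bundle and $\overline R$ is a finite resolution of $i_*F$ by hermitian bundles. It satisfies (T1) and (T2), is unchanged when an orthogonally split acyclic complex is added to $\overline R$, and vanishes for $X=\emptyset$, $R=0$.

The theory is *additive* if it satisfies (T3), and *compatible with the projection formula* if it satisfies (T4) for hermitian bundles. To define transitivity, take closed immersions $X\xrightarrow{i}Y\xrightarrow{j}Z$ with metrics on the three normal bundles. Take a resolution $\overline E$ of $i_*F$, and resolutions $\overline R_k$ of the $j_*E_k$ that form a double complex $\overline R$. Then $t$ is *transitive* if, for all such data,
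$$t(\overline{ji}_N,\overline F,\operatorname{Tot}\overline R)=\sum_k(-1)^kt(\overline j_N,\overline E_k,\overline R_k)+(\overline j_N)_\flat\,t(\overline i_N,\overline F,\overline E)+(ji)_*[\operatorname{ch}(\overline F)\,\beta].\tag{3.1}$$
Here $\beta$ is the classical Bott–Chern class of the sequence of normal bundles, with differential $\operatorname{Td}^{-1}(\overline N_{X/Y}\oplus i^*\overline N_{Y/Z})-\operatorname{Td}^{-1}(\overline N_{X/Z})$.

A *real additive genus* is an additive characteristic class defined by a series $S\in\mathbb R[[x]]$. Let $t^h$ be the homogeneous theory of [BL], which is that of [BGS2] up to normalization.

**Theorem 3.2** ([BL, §§7–9, in particular Cor. 9.43, and Prop. 10.9]). *The transitive theories of singular Bott–Chern classes that are compatible with the projection formula are exactly the theories*
$$t_S=t^h-i_*[\operatorname{ch}(F)\operatorname{Td}(T_i)S(T_i)\mathbf 1_1],$$
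*with $S$ a real additive genus. They are additive, and $t_S$ determines $S$.*

In [BL], characteristic classes are identified with power series on quasi-projective varieties. This suffices, because every variety has a smooth quasi-projective modification, and pull-back to it is injective on smooth classes.

**Proposition 3.3.** *An additive theory $t$ has a unique extension $T$ to all relative metrized complexes over closed immersions that satisfies (T1)–(T3). It satisfies (T4) if and only if $t$ is compatible with the projection formula, and (T5) if and only if $t$ is transitive.*

*Proof.* By Lemma 2.5(2), the difference of two extensions is a homomorphism on $K_0(X)$. It vanishes on vector bundles, which proves uniqueness.

Given $\overline\xi=(\overline i,\overline{\mathcal F},\overline{i_*\mathcal F})$, choose any model $E$ of $\mathcal F$, resolutions $R_k$ of the $i_*E_k$, and metrics on $N$, $E_k$ and $R_k$. Using (2.6) for the functor $i_*$ and for the identity, put
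$$\begin{aligned}T(\overline\xi)={}&\sum_k(-1)^kt(\overline i_N,\overline E_k,\overline R_k)+\widetilde{\operatorname{ch}}(\overline{i_*\mathcal F};\overline R_\bullet)\\&-(\overline i_N)_\flat\,\widetilde{\operatorname{ch}}(\overline{\mathcal F};\overline E_\bullet)-i_*\big[\operatorname{ch}(\overline{\mathcal F})\,\widetilde{\operatorname{Td}}(T_{\overline i},\overline N[-1])\big].\end{aligned}\tag{3.4}$$
On applying $\mathrm d_{\mathcal D}$, all the terms that involve the choices cancel, and (T1) remains. By Lemma 2.5(1), the auxiliary metrics are irrelevant.

We apply Lemma 2.4(3), first to each $R_k$ and then to $E$. Moves of the first kind preserve (3.4) by Lemma 2.5(1). For a family of models one takes the resolutions on $Y\times\mathbb P^1$; they restrict to resolutions by flatness over $\mathbb P^1$. Adding $[\overline V\xrightarrow1\overline V]$ to $\overline R_k$ changes no term of (3.4). When adding it to $\overline E$, use the same resolution for both copies of $V$. The two new values of $t$ then cancel, and the new Bott–Chern terms vanish by (H1) and (H2). Thus $T$ is well defined.

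The choices can be added, and can be pulled back by transverse morphisms, so (T2) and (T3) hold term by term. Taking $E=F$ shows that $T$ extends $t$.

In (T4) and (T5), the difference of the two sides is closed, natural and additive in each object. By Lemma 2.5(2), it suffices to test these axioms on vector bundles, with hermitian structures of our choice. This settles (T4). For (T5), take the data of (3.1). By (3.4) and (H2),
$$\begin{aligned}T(\overline j_N,\overline E,\operatorname{Tot}\overline R)&=\sum_k(-1)^kt(\overline j_N,\overline E_k,\overline R_k),\\ T(\overline j_N\circ\overline i_N,\overline F,\operatorname{Tot}\overline R)&=t(\overline{ji}_N,\overline F,\operatorname{Tot}\overline R)-(ji)_*[\operatorname{ch}(\overline F)\,\beta'],\end{aligned}$$
where $\beta'=\widetilde{\operatorname{Td}}(T_{\overline j_N\circ\overline i_N},\overline N_{X/Z}[-1])$. By (H4), $\beta'$ depends only on the metrized sequence of normal bundles, and it makes sense for any metrized short exact sequence. It is functorial, has the same differential as $\beta$, and vanishes in the orthogonally split case. These properties characterize $\beta$. Hence (T5) for these data is exactly (3.1). ∎

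We denote the extension of $t_S$ by $T_S$. By uniqueness, it is the theory for closed immersions that has this name in [BFL2].

## 4. Analytic torsion for projective spaces

In this section we obtain a first torsion for $\mathbb P^n$. It is convenient to treat one morphism at a time.

**Definition 4.1.** A *torsion* for $\overline f\colon X\to Y$ is a rule $U$ that, for every variety $B$, attaches a class in $\widetilde{\mathcal D}(Y\times B)$ to each relative metrized complex over $\overline f\times1_B$. It must satisfy (T1), (T3), (T4), and (T2) for all morphisms $1_Y\times b$ with $b\colon B'\to B$.

For any variety $C$, the torsion $U$ restricts to a torsion $U_C$ for the product of $\overline f$ with $1_C$. If $V$ is a torsion for $\overline g\colon Y\to Z$, we define, omitting $B$ from the notation,
$$(V*U)(\overline{\mathcal F},\overline{g_*f_*\mathcal F})=V(\overline{f_*\mathcal F},\overline{g_*f_*\mathcal F})+\overline g_\flat U(\overline{\mathcal F},\overline{f_*\mathcal F}).\tag{4.2}$$
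This satisfies (T1) for $\overline g\circ\overline f$. By Lemma 2.5(1), it does not depend on the structure chosen on $f_*\mathcal F$. It inherits (T2)–(T4), by (2.2) and the projection formula for currents. So $V*U$ is a torsion for $\overline g\circ\overline f$. The operation $*$ is associative, by (H4).

A theory $T$ gives a torsion $T(\overline f)$ for each $\overline f$, and (T5) reads $T(\overline g\circ\overline f)=T(\overline g)*T(\overline f)$.

Let $\mathbb P=\mathbb P^n$, and let $\overline\pi\colon\mathbb P\to\operatorname{Spec}\mathbb C$ carry the Fubini–Study metric. Write $\overline\pi_B\colon\mathbb P\times B\to B$ for its base change. The diagonal of $\mathbb P\times\mathbb P$ has the Koszul resolution $K$, with
$$K_k=\mathcal O(-k)\boxtimes\Omega^k(k),\qquad 0\le k\le n$$
[Be]. For $\mathcal F\in\mathbf D^b(\mathbb P\times B)$, consider the exact functor
$$\Phi_{\mathcal F}\colon\mathbf D^b(\mathbb P\times\mathbb P)\to\mathbf D^b(\mathbb P\times B),\qquad \mathcal K\mapsto p_{23*}(p_{12}^*\mathcal K\otimes p_{13}^*\mathcal F),$$
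where the $p_{ij}$ are the projections of $\mathbb P\times\mathbb P\times B$. The projection formula and base change give
$$\Phi_{\mathcal F}K=\mathcal F,\qquad\Phi_{\mathcal F}K_k=\Omega^k(k)\boxtimes\mathcal G_k,\qquad\text{where }\ \mathcal G_k=\pi_{B*}(\mathcal F(-k)).\tag{4.3}$$
In particular, exterior products generate $K_0(\mathbb P\times B)$.

Fix metrics on the bundles $\Omega^k(k)$. By Riemann–Roch on $\mathbb P$ and Bott's formula,
$$\overline\pi_\flat\operatorname{ch}(\overline{\Omega^k(k)})=\chi(\mathbb P,\Omega^k(k))=\begin{cases}1,&k=0,\\0,&1\le k\le n.\end{cases}\tag{4.4}$$

**Proposition 4.5.** *Given $\overline{\mathcal F}$ and $\overline{\mathcal G}_0=\overline{\pi_{B*}\mathcal F}$, choose any hermitian structures on $\mathcal G_1,\dots,\mathcal G_n$. Then*
$$P^0(\overline{\mathcal F},\overline{\pi_{B*}\mathcal F})=-(\overline\pi_B)_\flat\,\widetilde{\operatorname{ch}}\big(\overline{\mathcal F};\ \overline{\Omega^\bullet(\bullet)}\boxtimes\overline{\mathcal G}_\bullet\big)$$
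*is independent of the choices and defines a torsion for $\overline\pi$.*

*Proof.* By Lemma 2.7 and (4.4), its differential is
$$\sum_k(-1)^k\chi(\mathbb P,\Omega^k(k))\operatorname{ch}(\overline{\mathcal G}_k)-(\overline\pi_B)_\flat\operatorname{ch}(\overline{\mathcal F})=\operatorname{ch}(\overline{\mathcal G}_0)-(\overline\pi_B)_\flat\operatorname{ch}(\overline{\mathcal F}).$$
This is (T1), and Lemma 2.5(1) gives the independence. The functor $\Phi_{\mathcal F}$ and the identifications (4.3) commute with direct sums in $\mathcal F$ and with tensoring by objects on $B$. They commute with every base change $B'\to B$, because the projections are flat. So (T2)–(T4) follow from Lemma 2.7 and (2.2). ∎

## 5. Compatible torsions

We next show that a torsion for $\overline\pi$ commutes with every other torsion. We then correct $P^0$ so that it cancels the torsion of every section.

**Lemma 5.1.** *If $P$ is any torsion for $\overline\pi$ and $U$ is any torsion for $\overline f\colon X\to Y$, then*
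$$U*P_X=P_Y*U_{\mathbb P}.$$

*Proof.* Both sides are torsions for $\overline f\circ\overline\pi_X=\overline\pi_Y\circ(1\times\overline f)$. Replacing $f$ by $f\times1_B$, we need only compare them when $B$ is a point. By Lemma 2.5(2), their difference is a homomorphism on $K_0(\mathbb P\times X)$. By (4.3), it suffices to evaluate it on $E\boxtimes\mathcal G$, with $E$ a vector bundle on $\mathbb P$.

Choose structures on $E$, $\pi_*E$, $\mathcal G$ and $f_*\mathcal G$, and use their products on $E\boxtimes\mathcal G$ and its direct images. Put
$$a=P(\overline E,\overline{\pi_*E})\in\mathbb R\mathbf 1_1,\qquad u=U(\overline{\mathcal G},\overline{f_*\mathcal G}),\qquad\chi=\operatorname{ch}(\overline{\pi_*E})=\overline\pi_\flat\operatorname{ch}(\overline E).$$
By (T2) and (T4), the left side takes the value $\chi u+a\,\overline f_\flat\operatorname{ch}(\overline{\mathcal G})$, and the right side takes the value $a\operatorname{ch}(\overline{f_*\mathcal G})+\chi u$. They differ by $a\,\mathrm d_{\mathcal D}u$, which is zero by (2.1), since $a$ is constant. ∎

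From now on we fix a real additive genus $S$, and write $T=T_S$ on closed immersions. For $\varphi\colon X\to\mathbb P$, let $\overline\gamma_\varphi$ be the graph $(\varphi,1)\colon X\to\mathbb P\times X$, with the structure determined by $\overline\pi_X\circ\overline\gamma_\varphi=\overline{\mathrm{id}}_X$.

**Proposition 5.2.** *There is a torsion $P$ for $\overline\pi$ such that*
$$(P_X*T(\overline\gamma_\varphi))(\overline{\mathcal G},\overline{\mathcal G})=0$$
*for every $\varphi\colon X\to\mathbb P$ and every $\overline{\mathcal G}$ on $X$.*

*Proof.* The diagonal $\overline\Delta$ is the graph of the identity of $\mathbb P$. Put
$$\theta=(P^0_{\mathbb P}*T(\overline\Delta))(\overline{\mathcal O},\overline{\mathcal O})\in\widetilde{\mathcal D}(\mathbb P).$$
By (T1), $\mathrm d_{\mathcal D}\theta=1-1=0$, so $\theta$ is closed and smooth. The morphism $1\times\varphi\colon\mathbb P\times X\to\mathbb P\times\mathbb P$ is transverse to $\Delta$, and it pulls $\overline\Delta$ back to $\overline\gamma_\varphi$. Hence (T2), (2.2) and (T4) give
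$$(P^0_X*T(\overline\gamma_\varphi))(\overline{\mathcal G},\overline{\mathcal G})=\varphi^*\theta\,\operatorname{ch}(\overline{\mathcal G}).\tag{5.3}$$

Pull $\theta$ back from the first factor of $\mathbb P\times B$, and define
$$P(\overline{\mathcal F},\overline{\pi_{B*}\mathcal F})=P^0(\overline{\mathcal F},\overline{\pi_{B*}\mathcal F})-(\overline\pi_B)_\flat[\theta\operatorname{ch}(\overline{\mathcal F})].\tag{5.4}$$
The last term is closed and satisfies (T2)–(T4), so $P$ is a torsion.

Take $B=X$ and $\mathcal F=\gamma_{\varphi*}\mathcal G$. By (T1) for $\overline\gamma_\varphi$ and (2.1), we may replace $\operatorname{ch}(\overline{\mathcal F})$ by $(\overline\gamma_\varphi)_\flat\operatorname{ch}(\overline{\mathcal G})$ in the last term. The quantity subtracted in (5.4) becomes
$$(\overline\pi_X)_\flat(\overline\gamma_\varphi)_\flat[\varphi^*\theta\,\operatorname{ch}(\overline{\mathcal G})]=\varphi^*\theta\,\operatorname{ch}(\overline{\mathcal G}),$$
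which cancels (5.3). ∎

In what follows $P$ denotes the torsion (5.4), for each $n$.

**Corollary 5.5.** *For every torsion $U$ for $\overline f\colon X\to Y$ and every $\varphi\colon X\to\mathbb P$,*
$$U=U*P_X*T(\overline\gamma_\varphi)=P_Y*U_{\mathbb P}*T(\overline\gamma_\varphi).$$

*Proof.* Compute $U*(P_X*T(\overline\gamma_\varphi))$ by (4.2), taking $\overline{\mathcal F}$ itself as the intermediate structure. Since $\overline\gamma_\varphi\times1_B$ is again a graph, the second summand vanishes by Proposition 5.2. The second equality is Lemma 5.1. ∎

## 6. Generalized analytic torsion classes

We can now prove the classification theorem.

**Theorem 6.1.** *For every real additive genus $S$, exactly one theory of generalized analytic torsion classes restricts to $T_S$ on closed immersions. Every theory of generalized analytic torsion classes arises in this way from a unique $S$.*

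*Proof.* Let $\overline f\colon X\to Y$ be given. Call $\varphi\colon X\to\mathbb P^n$ *admissible* for $f$ if $(\varphi,f)\colon X\to\mathbb P^n\times Y$ is a closed immersion. Such a $\varphi$ exists because $f$ is projective. Put
$$\overline f^{\,\varphi}=(1\times\overline f)\circ\overline\gamma_\varphi.$$
By (H4), this is the unique structure on $(\varphi,f)$ whose composite with $\overline\pi_Y$ is $\overline f$. We obtain a torsion for $\overline f$ by setting
$$T^\varphi(\overline f)=P_Y*T(\overline f^{\,\varphi}).$$

*Uniqueness.* Let $T'$ be a theory that agrees with $T$ on closed immersions. Corollary 5.5 and the transitivity of $T'$ give
$$T'(\overline f)=P_Y*T'(1\times\overline f)*T'(\overline\gamma_\varphi)=P_Y*T(\overline f^{\,\varphi})=T^\varphi(\overline f).\tag{6.2}$$
The right side does not involve $T'$.

*Existence.* If $f$ is a closed immersion, the computation (6.2) applies to $T$ itself. Thus $T^\varphi(\overline f)=T(\overline f)$ in this case.

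Next let $f$ be arbitrary, let $\psi$ be admissible for $f$, and suppose that $i$ and $f\circ i$ are closed immersions. By (H4), $\overline f^{\,\psi}\circ\overline i=(\overline f\circ\overline i)^{\psi i}$. Transitivity for closed immersions and the previous paragraph give
$$T^\psi(\overline f)*T(\overline i)=T^{\psi i}(\overline f\circ\overline i)=T(\overline f\circ\overline i).\tag{6.3}$$

Now take $\overline f\colon X\to Y$ and $\overline g\colon Y\to Z$. Let $\psi$ be admissible for $g$, and let $\varphi\colon X\to\mathbb P$ be admissible for $g\circ f$. Then $\varphi$ is also admissible for $f$, because $g$ is separated. We have
$$\begin{aligned}T^\psi(\overline g)*T^\varphi(\overline f)&=T^\psi(\overline g)*P_Y*T(\overline f^{\,\varphi})\\&=P_Z*T^\psi(\overline g)_{\mathbb P}*T(\overline f^{\,\varphi})\\&=P_Z*T\big((\overline g\circ\overline f)^\varphi\big)=T^\varphi(\overline g\circ\overline f).\end{aligned}\tag{6.4}$$
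The second equality is Lemma 5.1. The third is (6.3), applied to $1\times\overline g$ and $\overline f^{\,\varphi}$. Indeed, $T^\psi(\overline g)_{\mathbb P}=T^{\psi\pi_Y}(1\times\overline g)$ by definition, and $(1\times\overline g)\circ\overline f^{\,\varphi}=(\overline g\circ\overline f)^\varphi$ is a closed immersion.

For $\overline f=\overline{\mathrm{id}}_Y$, the left side of (6.4) equals $T^\psi(\overline g)$, by Corollary 5.5. Hence $T^\psi(\overline g)=T^\varphi(\overline g)$ for any two admissible maps. We may therefore define
$$T(\overline f,\overline{\mathcal F},\overline{f_*\mathcal F})=T^\varphi(\overline f)(\overline{\mathcal F},\overline{f_*\mathcal F}).$$
This extends the theory for closed immersions. It satisfies (T1), (T3) and (T4), as every torsion does, and (6.4) is (T5).

For (T2), let $h\colon Y'\to Y$ be transverse to $f$, and let $h'\colon X\times_YY'\to X$ be the projection. The covectors in $N_{1_{\mathbb P}\times h}$ have the form $(0,v)$ with $v\in N_h$. Such a covector can lie in $N_{(\varphi,f)}$ only if $v\in N_f$. So $1\times h$ is transverse to $(\varphi,f)$, and by (H4) it pulls $\overline f^{\,\varphi}$ back to $(h^*\overline f)^{\varphi h'}$. Now (T2) follows from (2.2) and the functoriality of $P$ and of the theory for closed immersions.

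*Classification.* Let $T'$ be any theory. By (H1) and (T1)–(T3), its restriction to the triples $(\overline i_N,\overline F,\overline R)$ is an additive theory $t$ of singular Bott–Chern classes. On closed immersions, $T'$ is the unique extension of $t$ given by Proposition 3.3. By the same proposition, $t$ is transitive and compatible with the projection formula. Theorem 3.2 gives $t=t_S$ for a unique $S$, and so $T'$ restricts to $T_S$ on closed immersions. ∎

We keep the name $T_S$ for the extended theory. The explicit form of the classification [BFL2, Thm. 7.14] follows from uniqueness.

**Corollary 6.5.** *For every relative metrized complex $\overline\xi$,*
$$T_S(\overline\xi)=T_0(\overline\xi)-f_*[\operatorname{ch}(\mathcal F)\operatorname{Td}(T_f)S(T_f)\mathbf 1_1].$$

*Proof.* The class $s(f)=S(T_f)\mathbf 1_1$ is closed. Hence the last term is closed, and it satisfies (T2)–(T4). It also satisfies (T5), because $s(g\circ f)=s(f)+f^*s(g)$, while (T1) and (2.1) give
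$$s(g)\,\overline f_\flat\operatorname{ch}(\overline{\mathcal F})=s(g)\operatorname{ch}(\overline{f_*\mathcal F}).$$
So the right side of the formula is a theory that extends $t_S$. It equals $T_S$ by Proposition 3.3 and Theorem 6.1. ∎

## References

[Be] A. A. Beilinson, *Coherent sheaves on $\mathbb P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978), 214–216.

[BGS1] J.-M. Bismut, H. Gillet, C. Soulé, *Analytic torsion and holomorphic determinant bundles I*, Comm. Math. Phys. 115 (1988), 49–78.

[BGS2] J.-M. Bismut, H. Gillet, C. Soulé, *Complex immersions and Arakelov geometry*, The Grothendieck Festschrift I, Progr. Math. 86, Birkhäuser, 1990, 249–331.

[BK] J.-M. Bismut, K. Köhler, *Higher analytic torsion forms for direct images and anomaly formulas*, J. Algebraic Geom. 1 (1992), 647–684.

[Bo] J.-B. Bost, *Analytic torsion of projective spaces and compatibility with immersions of Quillen metrics*, Internat. Math. Res. Notices (1998), no. 8, 427–435.

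[BFL1] J. I. Burgos Gil, G. Freixas i Montplet, R. Liţcanu, *Hermitian structures on the derived category of coherent sheaves*, J. Math. Pures Appl. 97 (2012), 424–459; arXiv:1102.2063.

[BFL2] J. I. Burgos Gil, G. Freixas i Montplet, R. Liţcanu, *Generalized holomorphic analytic torsion*, J. Eur. Math. Soc. 16 (2014), 463–535; arXiv:1011.3702.

[BL] J. I. Burgos Gil, R. Liţcanu, *Singular Bott–Chern classes and the arithmetic Grothendieck–Riemann–Roch theorem for closed immersions*, Doc. Math. 15 (2010), 73–176.

[D] F. Déglise, *Around the Gysin triangle II*, Doc. Math. 13 (2008), 613–675.

[EF] D. Eriksson, G. Freixas i Montplet, *The Deligne–Riemann–Roch isomorphism*, arXiv:2509.05077.

[H] L. Hörmander, *The analysis of linear partial differential operators I*, 2nd ed., Springer, 1990.

[N] A. Navarro, *Riemann–Roch for homotopy invariant K-theory and Gysin morphisms*, arXiv:1605.00980.

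[P] I. Panin, *Oriented cohomology theories of algebraic varieties II*, Homology Homotopy Appl. 11 (2009), 349–405.

[R] A. Rodriguez, *Weak arithmetic cobordism*, arXiv:1608.04191.

[Z] Y. Zha, *A general arithmetic Riemann–Roch theorem*, Ph.D. thesis, University of Chicago.
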